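\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple,linktocpage=true]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zo}{\mathbb{Z}^{+}_{\mathrm{odd}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sym}{\mathsf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

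\title[Spin Hurwitz numbers with completed cycles]{Spin Hurwitz numbers with completed cycles: a one-variable proof of the Giacchetto--Kramer--Lewa\'nski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandrov and Shadrin that double spin Hurwitz numbers with an arbitrary finite combination of spin completed cycles satisfy the odd topological recursion. We continue only one argument of the correlation functions to the spectral curve and keep the others formal. Both loop equations and the location of the poles then follow from a single formula for a one-point function. Apart from the boson-fermion correspondence, the proof is self-contained.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spin Hurwitz numbers and topological recursion}
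Spin Hurwitz numbers count branched coverings with a sign, given by the parity of a theta characteristic on the covering curve \cite{EOP,Gun}. When all branch points but two carry spin completed cycles, their generating function is one of Orlov's hypergeometric tau-functions of the $2$-BKP hierarchy \cite{Orlov}. Giacchetto, Kramer, and Lewa\'nski \cite{GKL} conjectured that the single numbers of this kind obey a $\Z_2$-equivariant form of the topological recursion of \cite{EO}, and showed that this is equivalent to an ELSV-type formula. Alexandrov and Shadrin \cite[Theorem 7.1]{AS} proved the conjecture and extended it to the spectral curves
\begin{equation}\label{eq:curve}
X=z\,e^{-P(R(z))},\qquad y=R(z),
\end{equation}
where $P$ is an even polynomial, $R$ is an odd polynomial, and the critical points of $X$ are simple. We prove their theorem in the same generality, see Theorem~\ref{thm:main}.

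\subsection{Earlier proofs}
The proof in \cite{AS} adapts the method that Bychkov, Dunin-Barkowski, Kazarian, and Shadrin developed for the KP hierarchy \cite{BDKS1,BDKS2}. It continues all $n$ arguments of the $n$-point functions to the curve at once. This takes closed formulas, in the form of sums over graphs, for three families: the $n$-point functions, their analogs with an extra operator inserted, and their primitives. Small values of $n$ need separate formulas, and the apparent poles at $z_i=\pm z_j$ have to cancel. The quadratic loop equation is then extracted from a cubic one by means of \cite[Lemma 20]{BKLPS}.

More recently, this approach was recast in terms of symplectic duality and logarithmic topological recursion, and extended to rational weights, in \cite[Appendix C]{ABDKS26}. A general $x$-$y$ duality for the equivariant recursion is developed in \cite{HLW}.

\subsection{One variable instead of $n$}
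The residue formula of topological recursion reconstructs a differential from its poles in the first argument only. We therefore leave the other arguments inside the tau-function $\tau(\bt,\bs)$, in the form of the formal times $\bt$, and move a single vertex operator through the diagonal group element. On the other side of that element the operator shifts the times $\bs$ by negative powers of $z$. Each coefficient of $\log\tau$ in $\bt$ is a polynomial in $\bs$, so the shift produces \emph{Laurent polynomials} in $z$. Their degree in $z$ has an obvious bound, and we never have to compute them.

The outcome is one formula, Equation~\eqref{eq:main}, valid for all $(g,n)$. Its first two coefficients in an auxiliary variable $u$ give the linear and the quadratic loop equations, and a count of degrees excludes a pole at infinity. Graphs, primitives, poles on the diagonals, and the cubic equation do not appear. We do not recover the closed $n$-point formulas of \cite{AS}, since the theorem does not need them.

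The individual tools are known. The operator $\cE$ is the neutral-fermion version \cite{GKL,AS} of an operator of Okounkov and Pandharipande \cite{OP}. Its conjugation by the diagonal element, the use of Lagrange inversion, the argument that $X\p_X$ preserves the linear loop equation, and the counting of degrees at infinity come from \cite{BDKS1,BDKS2,AS}. The closest precedent for moving one operator at a time is the recursion for the $(m,n)$-point functions of KP tau-functions in \cite{BDKS3}; see also \cite{ABDKS22}. There the mixed functions are continued in all their arguments and determined inductively. The last step, from loop equations to residues, is the argument of \cite{BEO,BS}, which we write out for the odd kernel. Our contribution is the observation that the mixed functions need be neither continued nor determined, and the short proof that results.

\subsection{Notation}
We write $\Zo$ for the set of positive odd integers and $[z^k]f$ for the coefficient of $z^k$ in $f$. The times are $\bt=(t_k)$ and $\bs=(s_k)$, $k\in\Zo$. We put $I=\{2,\dots,n\}$ and $X_I=(X_i)_{i\in I}$, and use the even series
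\begin{equation}
\cS(v)=\frac{e^{v/2}-e^{-v/2}}{v},\qquad \kappa(v)=\frac v2\coth\frac v2=1+\frac{v^2}{12}+\dots
\end{equation}

\subsection{Organization of the paper}
Section~\ref{S2} defines the tau-function and its correlation functions. The one-point formula is proved in Section~\ref{S3}. In Section~\ref{S4} we read off the loop equations and the poles, and Section~\ref{S5} turns them into the recursion.

\section{Neutral fermions and the hypergeometric tau-function}\label{S2}

\subsection{Neutral fermions}
The facts in this subsection are classical \cite{DJKM,You}, and they are the only results that the proof quotes. The operators $\phi_a$, $a\in\Z$, satisfy $\{\phi_a,\phi_b\}=(-1)^a\delta_{a+b,0}$. We have $\phi_a|0\rangle=0$ and $\langle0|\phi_{-a}=0$ for $a<0$, and $\langle0|\phi_0|0\rangle=0$. We work in the even part of the Fock space, graded by $\deg\phi_a=a$. Put $\no{\phi_a\phi_b}=\phi_a\phi_b-\langle0|\phi_a\phi_b|0\rangle$. For odd $k$ the operators $J_k=\frac12\sum_{a}(-1)^{a+1}\no{\phi_a\phi_{-a-k}}$ satisfy
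\begin{equation}\label{eq:heis}
[J_k,J_l]=\frac k2\,\delta_{k+l,0},\qquad J_k|0\rangle=0,\quad \langle0|J_{-k}=0\quad (k>0).
\end{equation}
For $\phi(v)=\sum_a\phi_av^a$ the boson-fermion correspondence reads
\begin{equation}\label{eq:bf}
\no{\phi(v_1)\phi(v_2)}=\frac12\,\frac{v_1-v_2}{v_1+v_2}
\Bigg(\exp\bigg(2\sum_{k\in\Zo}\frac{v_1^k+v_2^k}{k}J_{-k}\bigg)\exp\bigg(-2\sum_{k\in\Zo}\frac{v_1^{-k}+v_2^{-k}}{k}J_{k}\bigg)-1\Bigg).
\end{equation}

\subsection{The tau-function}
Fix an even polynomial $P$ and let $\Phi$ be its odd primitive. The diagonal group element
\begin{equation}\label{eq:D}
\cD=\exp\Big(\frac1\hbar\sum_{a>0}(-1)^a\Phi(\hbar a)\,\phi_a\phi_{-a}\Big)
\quad\text{satisfies}\quad
\phi_a\cD=e^{-\Phi(\hbar a)/\hbar}\,\cD\phi_a,\quad a\in\Z,
\end{equation}
by the anticommutation relations. Let $\langle\bt|=\langle0|e^{\sum t_kJ_k/\hbar}$ and $|\bs\rangle=e^{\sum s_kJ_{-k}/\hbar}|0\rangle$. By \eqref{eq:heis}, for $k\in\Zo$,
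\begin{equation}\label{eq:coh}
\langle\bt|J_k=\hbar\p_{t_k}\langle\bt|,\qquad
\langle\bt|J_{-k}=\frac{kt_k}{2\hbar}\langle\bt|,\qquad
J_k|\bs\rangle=\frac{ks_k}{2\hbar}|\bs\rangle,\qquad
J_{-k}|\bs\rangle=\hbar\p_{s_k}|\bs\rangle .
\end{equation}
Define
\begin{equation}
\tau(\bt,\bs)=\langle\bt|\cD|\bs\rangle,\qquad F(\bt,\bs)=\hbar^2\log\tau(\bt,\bs),\qquad R(z)=\sum_{k\in\Zo}ks_kz^k .
\end{equation}
Up to the rescaling of both sets of times by $\hbar$, this is the tau-function of \cite[Section 7]{AS}, with $\overline\psi=\frac12\cS(\hbar\p_y)P(y)$ and $\overline y=R(z)$ in the notation used there.

We have $F(\mathbf 0,\bs)=0$. Since $\cD$ preserves the degree, $\tau$ and $F$ are sums of monomials $t_{k_1}\cdots t_{k_n}s_{l_1}\cdots s_{l_m}$ with $\sum k_i=\sum l_j$. Hence
\begin{equation}\label{eq:poly}
\text{the coefficient of each monomial in $\bt$ in $F$ is a polynomial in $\bs$ over $\C(\!(\hbar)\!)$.}
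\end{equation}

\subsection{Correlation functions}
The series $F$ has a topological expansion $F=\sum_{g\ge0}\hbar^{2g}F_g$; Lemma~\ref{lem:genus} contains a proof. With $\nabla(X)=\sum_{k\in\Zo}X^k\p_{t_k}$, the connected $n$-point functions are
\begin{equation}
W_{g,n}=\nabla(X_1)\cdots\nabla(X_n)F_g\big|_{\bt=\mathbf 0}.
\end{equation}
As in \cite{AS}, we pass to the differentials $\omega_{g,n}=w_{g,n}\prod_{i=1}^n d\log X_i$, where
\begin{equation}\label{eq:w}
w_{g,n}=2^{1-g}W_{g,n}+\tfrac12\delta_{g,0}\delta_{n,2}B(X_1,X_2),\qquad
B(X_1,X_2)=\frac{X_1X_2}{(X_1-X_2)^2}+\frac{X_1X_2}{(X_1+X_2)^2}.
\end{equation}
We regard $w_{g,n}$ as a power series in $X_I$ whose coefficients are Laurent series in $X=X_1$. In particular, $\frac12B(X,X_2)=\sum_{k\in\Zo}k(X_2/X)^k$. All the $w_{g,n}$ are contained in the one-point function
\begin{equation}
Y(X)=\sum_{k\in\Zo}kt_kX^{-k}+2\nabla(X)F,
\end{equation}
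namely, with $\nabla_I=\prod_{i\in I}\nabla(X_i)$,
\begin{equation}\label{eq:wY}
w_{g,n}(X,X_I)=2^{-g}[\hbar^{2g}]\,\nabla_IY(X)\big|_{\bt=\mathbf 0}.
\end{equation}

\section{Diagonal group element and the one-point formula}\label{S3}

\subsection{The operator $\cE$}
Let
\begin{equation}\label{eq:Ebos}
\cE(u,X)=\frac1u\Bigg(\kappa(\hbar u)\exp\bigg(2\hbar u\sum_{k\in\Zo}\cS(k\hbar u)X^{-k}J_{-k}\bigg)\exp\bigg(2\hbar u\sum_{k\in\Zo}\cS(k\hbar u)X^{k}J_{k}\bigg)-1\Bigg).
\end{equation}
Equation \eqref{eq:bf} at $v_1=X^{-1}e^{\hbar u/2}$, $v_2=-X^{-1}e^{-\hbar u/2}$ gives
\begin{equation}\label{eq:Efer}
\cE(u,X)=\hbar\sum_{a,b\in\Z}(-1)^bX^{-a-b}e^{\hbar u(a-b)/2}\no{\phi_a\phi_b}+\frac{\kappa(\hbar u)-1}{u}.
\end{equation}
We insert this operator on either side of $\cD$:
\begin{equation}
\cW(u,X)=\tau^{-1}\langle\bt|\,\cE(u,X)\,\cD\,|\bs\rangle,\qquad
\cV(u,z)=\tau^{-1}\langle\bt|\,\cD\,\cE(u,z)\,|\bs\rangle .
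\end{equation}
By \eqref{eq:coh}, in each case one exponential in \eqref{eq:Ebos} becomes a scalar and the other shifts the times. The shift is by the sequence $\epsilon(X)$ or $\epsilon(z^{-1})$, where $\epsilon_k(X)=2\hbar^2u\,\cS(k\hbar u)X^k$. On the left we obtain
\begin{align}
\cW(u,X)&=\frac1u\Bigg(\kappa(\hbar u)\exp\bigg(u\sum_{k\in\Zo}\cS(k\hbar u)kt_kX^{-k}+\frac{F(\bt+\epsilon(X),\bs)-F(\bt,\bs)}{\hbar^2}\bigg)-1\Bigg)\notag\\
&=Y+\frac u2\Big(Y^2+4\hbar^2\nabla(X)^2F+\frac{\hbar^2}{6}\Big)+O(u^2).\label{eq:Wexp}
\end{align}
On the right we obtain $\cV=(e^{uR(z)}A-1)/u$, where
\begin{equation}\label{eq:A}
A(u,z)=\kappa(\hbar u)\exp\bigg(u\big(\cS(\hbar u\,z\p_z)-1\big)R(z)+\frac{F(\bt,\bs+\epsilon(z^{-1}))-F(\bt,\bs)}{\hbar^2}\bigg).
\end{equation}

The two insertions are related through the series
\begin{equation}\label{eq:G}
G_k(y)=\exp\frac{\Phi(y+\frac{k\hbar}2)-\Phi(y-\frac{k\hbar}2)}{\hbar}=e^{kP(y)}\gamma_k(y),\qquad
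\gamma_k(y)=\exp\sum_{i\ge1}\frac{\hbar^{2i}k^{2i+1}P^{(2i)}(y)}{4^i\,(2i+1)!}.
\end{equation}
The coefficient of each monomial in $\bt$ and $z$ in $\cV$ lies in $\C[\bs,u](\!(\hbar)\!)$. The operator $G_k(\p_u)$ is well defined on this ring, because $\p_u$ is locally nilpotent on polynomials.

\begin{lemma}\label{lem:swap}
For every $k\in\Z$ we have $[X^k]\cW(u,X)=G_k(\p_u)\,[z^k]\cV(u,z)$.
\end{lemma}

\begin{proof}
For $k=0$ we have $G_0=1$, and the coefficient of $X^0$ in \eqref{eq:Efer} commutes with $\cD$ by \eqref{eq:D}. For $k\ne0$ consider the summand of \eqref{eq:Efer} with $a=m-\frac k2$ and $b=-m-\frac k2$. Since $\Phi$ is odd, \eqref{eq:D} gives $\phi_a\phi_b\,\cD=G_k(\hbar m)\,\cD\,\phi_a\phi_b$. This summand depends on $u$ through $e^{\hbar um}$, on which $G_k(\p_u)$ acts as multiplication by $G_k(\hbar m)$. Only finitely many summands contribute to a given monomial in $\bt$.
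\end{proof}

\subsection{Topological expansion}

\begin{lemma}\label{lem:genus}
The series $F$ contains only nonnegative even powers of $\hbar$.
\end{lemma}

\begin{proof}
Suppose that this holds for the terms of $F$ with at most $n$ factors $t_k$, as it does for $n=0$. Since $\epsilon_k/\hbar^2$ is a power series in $\hbar^2$, it also holds for such terms of $A$, and hence of $\cV$. For $k\in\Zo$, Lemma~\ref{lem:swap} and \eqref{eq:Wexp} give $2\p_{t_k}F=G_k(\p_u)[z^k]\cV|_{u=0}$, and $G_k$ is a power series in $\hbar^2$. So the claim holds for the terms of $F$ with $n+1$ factors.
\end{proof}

From now on we specialize $\bs$, after performing the shift in \eqref{eq:A}, to a sequence of numbers with finitely many nonzero entries. Thus $R$ is an arbitrary odd polynomial. By \eqref{eq:poly}, Lemma~\ref{lem:genus}, and $A|_{u=0}=1$,
\begin{equation}\label{eq:C}
C(u,z)\coloneqq\frac{A(u,z)-1}{u}\in\C[u,z,z^{-1}][\![\hbar^2,\bt]\!].
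\end{equation}
This is the observation on which the proof rests.

\subsection{The one-point formula}
We now relate $X$ and $z$ by \eqref{eq:curve}, so that $X$ is an odd local coordinate at $z=0$. Put
\begin{equation}
Q(z)=1-zP'(R(z))R'(z),\qquad dx=\frac{dX}{X}=Q\,\frac{dz}{z},\qquad D=X\p_X=\frac zQ\,\p_z .
\end{equation}
Define $U=U_1+U_2$ by
\begin{equation}\label{eq:U}
U_1=\frac{\gamma_k(R(z))-1}{k}\,e^{uR(z)}\,zR'(z),\qquad
U_2=C\big(\p_y+kP'(y),\,z\big)\big(\gamma_k(y)e^{uy}\big)\Big|_{y=R(z)} .
\end{equation}
By \eqref{eq:G} and \eqref{eq:C}, the coefficient of each monomial in $\hbar$, $\bt$, $u$ in $U$ is a polynomial in $k$, $z$, $z^{-1}$.

\begin{proposition}\label{prop:main}
We have
\begin{equation}\label{eq:main}
\cW(u,X(z))=\int_0^{R(z)}e^{uy}\,dy+\sum_{j\ge0}D^j\,\frac{[k^j]U}{Q(z)} .
\end{equation}
The sum is finite for each monomial in $\hbar$, $\bt$, $u$.
\end{proposition}

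\begin{proof}
For a Laurent series $f(z)$ and $k\in\Z$, the invariance of the residue gives
\begin{equation}\label{eq:lagr}
[z^k]\,e^{kP(R)}f=\res_{z=0}X^{-k}f\,\frac{dz}{z}=[X^k]\,\frac fQ .
\end{equation}
Since $D$ multiplies $X^k$ by $k$, the coefficient of $X^k$ in the sum in \eqref{eq:main} is $[z^k]e^{kP(R)}U$.

We compute $[X^k]\cW$ by Lemma~\ref{lem:swap}, writing $\cV=\int_0^Re^{uy}dy+e^{uR}C$. For $a\ge0$,
\[
G_k(\p_u)\big(u^ae^{uy}\big)=\p_y^a\big(G_k(y)e^{uy}\big)=e^{kP(y)}\big(\p_y+kP'(y)\big)^a\big(\gamma_k(y)e^{uy}\big).
\]
So the term $e^{uR}C$ contributes $[z^k]e^{kP(R)}U_2$, and the integral contributes $[z^k]\int_0^RG_k(y)e^{uy}dy$. It remains to check that
\[
[z^k]\int_0^RG_k(y)e^{uy}\,dy-[X^k]\int_0^Re^{uy}\,dy=[z^k]\,e^{kP(R)}U_1 .
\]
For $k\le0$ all three terms vanish. For $k>0$, apply $z\p_z$ to the first integral and $D$ to the second. By \eqref{eq:lagr}, the two terms on the left are then $\frac1k[z^k]e^{kP(R)}\gamma_k(R)e^{uR}zR'$ and $\frac1k[z^k]e^{kP(R)}e^{uR}zR'$.
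\end{proof}

\begin{remark}
For $P=y^2$ and $R=z$ we have $Q=1-2z^2$. At $\bt=\mathbf 0$ and to order $\hbar^2$, we find $\gamma_k=1+\hbar^2k^3/12$ and $C=\hbar^2(u/12+u^2z/24)$. Formula \eqref{eq:main} gives
\[
w_{1,1}=D\,\frac{z}{8Q}+D^2\,\frac{z+2z^3}{24Q}=\frac X6+3X^3+\dots
\]
\end{remark}

\section{Loop equations and poles}\label{S4}

\subsection{Assumptions}
If $P$ is constant or $R=0$, then $Q=1$ and $F=\frac12\sum ke^{kP(0)}t_ks_k$. In this case there are no critical points, all $\omega_{g,n}$ with $2g-2+n>0$ vanish, and Theorem~\ref{thm:main} is trivial. So let $r=\deg R\ge1$ and $N=\deg Q=r\deg P>0$.

We assume, as in \cite{AS}, that the zeros $p_1,\dots,p_N$ of $Q$ are simple. The set of zeros is invariant under $z\mapsto-z$, and $Q(p_i)=0$ forces $p_i\neq0$ and $R'(p_i)\ne0$. Near $p_i$ there is a local coordinate $\zeta$ with $\log X=\log X(p_i)+\zeta^2$, and the deck transformation of $X$ is $\sigma_i\colon\zeta\mapsto-\zeta$.

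\subsection{Loop equations}
Let $\Xi$ be the space of rational functions $f(z)$ with poles only at $0,\infty,p_1,\dots,p_N$ such that $f(z)+f(\sigma_i(z))$ is holomorphic at $p_i$ for every $i$. Put
\begin{equation}\label{eq:q}
q_{g,n}(X,X_I)=2^{2-g}W_{g-1,n+1}(X,X,X_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}w_{g_1,|I_1|+1}(X,X_{I_1})\,w_{g_2,|I_2|+1}(X,X_{I_2}),
\end{equation}
where the first term is absent for $g=0$.

\begin{proposition}\label{prop:loop}
For all $g\ge0$ and $n\ge1$, the coefficient of each monomial in $X_I$ in $w_{g,n}$ and in $q_{g,n}$ is the expansion at $z=0$ of a function from $\Xi$.
\end{proposition}

\begin{proof}
If $f$ is a Laurent polynomial, then $f$ and $f/Q$ have at most simple poles at the points $p_i$, so they lie in $\Xi$. The operator $D=\frac1{2\zeta}\p_\zeta$ commutes with $\sigma_i$ and sends holomorphic even functions of $\zeta$ to holomorphic ones, so it preserves $\Xi$. By \eqref{eq:main}, the coefficient of each monomial in $\hbar$, $\bt$, $u$ in $\cW$ therefore lies in $\Xi$. By \eqref{eq:Wexp}, the same is true for $Y$ and for $Y^2+4\hbar^2\nabla(X)^2F$. The operation $2^{-g}[\hbar^{2g}]\nabla_I|_{\bt=\mathbf 0}$ sends these two series to $w_{g,n}$ and $q_{g,n}$, by \eqref{eq:wY} and the Leibniz rule.
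\end{proof}

We write $w_{g,n}(z,X_I)$ and $q_{g,n}(z,X_I)$ for the resulting series in $X_I$ with rational coefficients.

\subsection{Regularity at infinity}

\begin{proposition}\label{prop:inf}
For $(g,n)\ne(0,1)$, the coefficients of $w_{g,n}(z,X_I)\,dx$ are holomorphic at $z=\infty$.
\end{proposition}

\begin{proof}
Give $z$, $y$, $u$, $k$ the weights $1$, $r$, $-r$, $-N$, and give $\hbar$ and $\bt$ weight zero. The weight of a series is the maximum of the weights of its monomials.

In \eqref{eq:A}, the series $\kappa(\hbar u)-1$ and $u(\cS(\hbar uz\p_z)-1)R$ have weight at most $-2r\le-r-1$. Every term of $F(\bt,\bs+\epsilon)-F(\bt,\bs)$ contains a factor $\epsilon_l(z^{-1})$, and these factors have weight at most $-r-1$. So $A-1$ has weight at most $-r-1$, and $C$ has weight at most $-1$.

By \eqref{eq:G}, the weight of $\gamma_k-1$ is at most $-2N-2r$. Hence $U_1|_{u=0}$ has weight at most $-N-r\le-1$. The operator $\p_y+kP'(y)$ lowers the weight by at least $r$, as does the variable $u$ that it replaces in $C$. Hence $U_2|_{u=0}$ has weight at most $-1$ too.

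Thus $[k^j]U|_{u=0}=O(z^{jN-1})$ at infinity, coefficientwise in $\hbar$ and $\bt$. Each of the operators $D$ and $1/Q$ lowers the order of growth by at least $N$. So \eqref{eq:main} at $u=0$ gives $Y-R=O(z^{-N-1})$, that is, $(Y-R)\,dx=O(z^{-2})\,dz$. Now apply \eqref{eq:wY}.
\end{proof}

\subsection{Unstable cases}
Let
\begin{equation}
\cB(z_1,z_2)=\frac12\Big(\frac1{(z_1-z_2)^2}+\frac1{(z_1+z_2)^2}\Big)dz_1dz_2=\frac12\,d_1d_2\log\frac{z_1-z_2}{z_1+z_2}.
\end{equation}

\begin{proposition}\label{prop:unst}
We have $\omega_{0,1}=R(z)\,dx$ and $\omega_{0,2}=\cB(z_1,z_2)$.
\end{proposition}

\begin{proof}
Modulo $\hbar^2$ and terms quadratic in $\bt$, we have $\gamma_k=1$ and $C=2\sum_{l}z^{-l}\p_{s_l}F_0$, which does not depend on $u$. So \eqref{eq:main} gives $Y\,dx=R\,dx+C\,dz/z$ to this order. Setting $\bt=\mathbf 0$ proves the first claim.

The coefficient of $t_k$ in $C\,dz/z$ is a polynomial in $z^{-1}$ times $dz/z^2$, so it equals its principal part at $z=0$. By the definition of $Y$, this principal part is that of $kX^{-k}dx=-d(X^{-k})$. Therefore $[X_2^k]\,w_{0,2}\,dx=-d(X^{-k})_{<0}$ for odd $k$, where the subscript selects the negative powers of $z$. For even $k$ this coefficient is zero. On the other hand, the coefficient of $X_2^k\,d\log X_2$ in $\cB(z,z_2)$ is
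\[
\res_{z_2=0}X_2^{-k}\,\cB(z,z_2)=\sum_{l\in\Zo}l\,z^{-l-1}dz\;[z_2^{-l}]X(z_2)^{-k}.
\]
Since $X$ is odd, this is also $-d(X^{-k})_{<0}$ for odd $k$ and zero for even $k$.
\end{proof}

Note that $\cB(z_1,z_2)-\cB(X_1,X_2)$ is holomorphic near the origin, because $X$ is an odd local coordinate. By \eqref{eq:w} and Proposition~\ref{prop:unst}, its Taylor series is $2W_{0,2}\,d\log X_1\,d\log X_2$.

\section{Topological recursion for spin Hurwitz numbers with completed cycles}\label{S5}

\subsection{The odd recursion}
The odd topological recursion \cite{GKL,AS} on the curve \eqref{eq:curve} starts from $\omega_{0,1}=y\,d\log X$ and $\omega_{0,2}=\cB$. For $2g-2+n>0$ it sets
\begin{multline}\label{eq:TR}
\omega_{g,n}(z_1,z_I)=\frac12\sum_{i=1}^N\res_{z=p_i}\frac{\int_{\sigma_i(z)}^{z}\cB(z_1,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\sigma_i(z))}
\Bigg(\omega_{g-1,n+1}(z,\sigma_i(z),z_I)\\
+\sum_{\substack{g_1+g_2=g,\ I_1\sqcup I_2=I\\ (g_1,|I_1|),\,(g_2,|I_2|)\ne(0,0)}}\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma_i(z),z_{I_2})\Bigg).
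\end{multline}
The Taylor coefficients of $\cB(z_j,z)$ at $z=p_i$ are rational forms in $z_j$ with poles only at $\pm p_i$. By induction, every differential produced by \eqref{eq:TR} is a finite sum of products $\eta_1(z_1)\cdots\eta_n(z_n)$ of rational forms with poles only at $p_1,\dots,p_N$. Since $p_i\ne0$, the residues in \eqref{eq:TR} commute with the expansion in $X_I$ at $z_I=0$.

\subsection{The generalized Giacchetto--Kramer--Lewa\'nski conjecture}

\begin{theorem}[{\cite[Theorem 7.1]{AS}}]\label{thm:main}
Let $P$ be an even polynomial and $R$ an odd polynomial such that the critical points of $X=z\,e^{-P(R(z))}$ are simple. For all $g\ge0$ and $n\ge1$, the series $\omega_{g,n}$ defined by \eqref{eq:w} is the expansion at $z_1=\dots=z_n=0$ of the differential given by the odd topological recursion \eqref{eq:TR} for $X$ and $y=R(z)$.
\end{theorem}

\begin{proof}
We use induction on $2g-2+n$, starting from Proposition~\ref{prop:unst}. Let $2g-2+n>0$ and write $w(z)=w_{g,n}(z,X_I)$. It suffices to prove \eqref{eq:TR} as an identity of power series in $X_I$, and all statements below are meant coefficientwise in $X_I$. Fix $p=p_i$ and $\sigma=\sigma_i$, and let $\sym_zf=f(z)+f(\sigma(z))$. Put
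\[
f(z,z')=w_{g-1,n+1}(z,z',X_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}w_{g_1,|I_1|+1}(z,X_{I_1})\,w_{g_2,|I_2|+1}(z',X_{I_2}).
\]
The first term is rational in $z,z'$ by the induction hypothesis, and the others by Proposition~\ref{prop:loop}. The function $f$ is symmetric, because $W_{g-1,n+1}$ is.

\smallskip
\emph{Step 1: $f(z,\sigma(z))$ is holomorphic at $p$.}
The products in $f$ lie in $\Xi\otimes\Xi$ by Proposition~\ref{prop:loop}. If $(g,n)\neq(1,1)$, so does the first term. Indeed, by the induction hypothesis it is a finite sum $\sum_a h_a(z)\tilde h_a(z')$, and we may take the $\tilde h_a$ linearly independent. Its Taylor coefficients in $X'=X(z')$ then span the same space as the $h_a$, and they lie in $\Xi$ by Proposition~\ref{prop:loop}. So the term lies in $\Xi\otimes\C(z')$, and by symmetry in $\Xi\otimes\Xi$. Hence $\sym_z\sym_{z'}f$ is holomorphic at $(p,p)$. Since $f(z,z)=q_{g,n}$, its restriction to $z'=z$ is
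\begin{equation}\label{eq:diag}
\sym_z\,q_{g,n}+2f(z,\sigma(z)).
\end{equation}

If $(g,n)=(1,1)$, then $q_{1,1}$ is the restriction of $f-\frac12B(X,X')$ to $z'=z$. So \eqref{eq:diag} is the restriction of $\sym_z\sym_{z'}f-B(X,X')$, and this function is again holomorphic at $(p,p)$. To see this, note that $p\neq-p$, so $\cB(z,z')$ differs from $\frac12(\zeta-\zeta')^{-2}d\zeta d\zeta'$ by a holomorphic form. As $dx=2\zeta d\zeta$, we have modulo holomorphic functions
\[
\sym_z\sym_{z'}w_{0,2}\equiv\frac{1}{4\zeta\zeta'}\Big(\frac1{(\zeta-\zeta')^2}-\frac1{(\zeta+\zeta')^2}\Big)=\frac1{(\zeta^2-\zeta'^2)^2}\equiv B(X,X').
\]

In both cases \eqref{eq:diag} is holomorphic at $p$. So is $\sym_zq_{g,n}$, by Proposition~\ref{prop:loop}, and the claim follows.

\smallskip
\emph{Step 2: the principal part at $p$.}
Separate the terms that contain $w_{0,1}=R$:
\[
f(z,\sigma(z))=R(z)\,w(\sigma(z))+R(\sigma(z))\,w(z)+\rho(z).
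\]
Then $\rho$ is $\sigma$-invariant, and $\rho\,dx^2\prod_{j\in I}d\log X_j$ is the expansion of the bracket in \eqref{eq:TR}. Since $\sym_zw$ is holomorphic at $p$, Step 1 shows that $\big(R(z)-R(\sigma(z))\big)w(z)-\rho(z)$ is holomorphic at $p$. The form $dx/\big(R(z)-R(\sigma(z))\big)$ is holomorphic there too, because $R'(p)\ne0$. Hence $w\,dx$ has the same principal part at $p=p_i$ as
\[
\theta_i=\frac{\rho(z)\,dx^2}{\omega_{0,1}(z)-\omega_{0,1}(\sigma_i(z))},\qquad\text{and}\qquad\sigma_i^*\theta_i=-\theta_i .
\]

\smallskip
\emph{Step 3: summing the principal parts.}
The series $w=2^{1-g}W_{g,n}$ contains only positive odd powers of $X$. So $w\,dx=\varphi(z)\,dz$, where $\varphi$ is even and holomorphic at $0$. By Propositions~\ref{prop:loop} and~\ref{prop:inf}, $\varphi$ is the sum of its principal parts at $p_1,\dots,p_N$, that is, $\varphi(z_1)=\sum_i\res_{z=p_i}\varphi(z)dz/(z_1-z)$. Average this identity over $z_1\mapsto\pm z_1$ and use
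\[
\int_0^z\cB(z_1,\cdot)=\frac12\Big(\frac1{z_1-z}-\frac1{z_1+z}\Big)dz_1 .
\]
Together with Step 2, this gives
\[
\varphi(z_1)\,dz_1=\sum_{i=1}^N\res_{z=p_i}\Big(\int_0^z\cB(z_1,\cdot)\Big)\theta_i(z)
=\frac12\sum_{i=1}^N\res_{z=p_i}\Big(\int_{\sigma_i(z)}^z\cB(z_1,\cdot)\Big)\theta_i(z),
\]
where the second equality follows from $\sigma_i^*\theta_i=-\theta_i$. Multiplied by $\prod_{j\in I}d\log X_j$, this is \eqref{eq:TR}.
\end{proof}

The conjecture of \cite{GKL} is the case where $P$ is a positive even power of $y$ and $R=z$.

\end{document}
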